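\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\KK{{\mathbb K}}
\newcommand\KKt{{\mathbb K}\{\!\!\{t\}\!\!\}}
\newcommand\RR{{\mathbb R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\rank}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Dressian rays from connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Joswig and Schr\"oter attached a ray of a Dressian to each connected split matroid, and they showed that the ray is realizable exactly when the matroid is.
  We give a short proof of this theorem which avoids determining the maximal cells of the corresponding subdivision.
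  It works for all connected matroids, split or not.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
This note gives an elementary proof of the main result of Joswig and Schr\"oter on rays of Dressians \cite[Theorem~41]{JS17}.
Their construction starts from a connected split matroid $M$ of rank $d$ on $n$ elements and adds two elements to form its \emph{series-free lift} $\Lambda M$.
The theorem says that the corank vector of $\Lambda M$ spans a ray of the Dressian $\Dr(d+1,n+2)$, and that this vector is realizable if and only if $M$ is.
It supplied the first non-realizable rays, which settled a question of Herrmann, Joswig and Speyer \cite{HJS14}.

The original proof, which is the only one we are aware of, finds all maximal cells of the induced subdivision of the hypersimplex.
There are two distinguished cells, and one nested matroid for each split facet of the matroid polytope of $M$.
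Identifying these cells and their adjacencies takes the structure theory of split matroids and a series of rank estimates \cite[Theorem~11, Lemmas~37, 38 and~40, Proposition~39]{JS17}.
A criterion from \cite{HJS14} then shows that the subdivision is coarsest.
Later work on coarsest subdivisions of hypersimplices includes Schr\"oter's study of multi-splits \cite{Sch19} and a criterion of Casabella, Joswig and Kastner \cite{CJK24}, which takes the dual graph of the subdivision as its input.

Here we keep the two distinguished cells and replace the rest by one observation.
Every vertex of the hypersimplex lies in a face which is not subdivided at all, and which is affinely spanned by vertices of those two cells.
So a lifting function for the subdivision is determined by its values on the two cells, where only one parameter is left to choose (Proposition~\ref{prop:rigid}).
Splits play no role in this argument, and we obtain the theorem for every connected matroid (Theorem~\ref{thm:rays}).
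For realizability we follow the idea in \cite[Proposition~34 and Theorem~35]{JS17}, namely to perturb a realization and, conversely, to pass to constant terms.
Choosing the perturbation outside a hypersurface makes the field extensions and the iterated free extensions used there unnecessary.

Beyond definitions, the proof uses two standard facts: any two elements of a connected matroid lie on a common circuit, and tropical Pl\"ucker vectors are characterized by the three-term relations.
No result of \cite{JS17} is assumed.

\section{Matroid subdivisions and corank vectors}
\noindent
We refer to Oxley \cite{Oxl11} for matroids and to De~Loera, Rambau and Santos \cite{DRS10} for subdivisions.
A \emph{$(d,n)$-matroid} has rank $d$ and ground set $[n]=\{1,\dots,n\}$.
We write $+$ and $-$ for union and difference of sets, and $ij$ for $\{i,j\}$.

Let $0<k<m$.
The vertices of the \emph{hypersimplex} $\Delta(k,m)$ are the characteristic vectors of the $k$-subsets of an $m$-set.
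We identify them with these subsets, and we identify faces and cells with their sets of vertices.
A \emph{lifting function} assigns a real number to each vertex.
It is \emph{linear} if it has the form
\[
  S \ \mapsto \ a(S) \ = \ \sum_{i\in S}a_i \enspace .
\]
As all vertices have the same size, constant functions are linear, too.
The \emph{cells} of the regular subdivision induced by a lifting function $\pi$ are the sets $\{S \mid \pi(S)=a(S)\}$, where $a$ is linear and $a\leq\pi$.

\begin{remark}\label{rem:face}
  If $\pi$ agrees with a linear function $a$ on a face $\Phi$ of the hypersimplex, then $\Phi$ is a cell.
  To see this, subtract from $a$ a large multiple of a linear function which is zero on $\Phi$ and positive at all other vertices.
\end{remark}

The lifting functions which induce the same subdivision as $\pi$ form its \emph{secondary cone}.
By definition, each of them is linear on every cell of that subdivision.
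If every cell is the set of bases of a matroid, then $\pi$ is a \emph{tropical Pl\"ucker vector}.
The secondary cones of these vectors make up the \emph{Dressian} $\Dr(k,m)$, and such a cone is a \emph{ray} if it has dimension one modulo linear functions.
By \cite[Proposition~2.2]{Spe08}, a lifting function $\pi$ is a tropical Pl\"ucker vector if and only if the minimum of
\begin{equation}\label{eq:three-term}
  \pi(T+ij)+\pi(T+pq)\,,\quad \pi(T+ip)+\pi(T+jq)\,,\quad \pi(T+iq)+\pi(T+jp)
\end{equation}
is attained at least twice, for each $(k-2)$-set $T$ and all distinct $i,j,p,q\notin T$.

The \emph{corank vector} $\rho(N)$ of a $(k,m)$-matroid $N$ is the lifting function $S\mapsto k-\rank_N(S)$.
The next lemma is due to Speyer \cite[Proposition~4.5.5]{Spe05}; here is a direct check.

\begin{lemma}\label{lem:corank}
  The corank vector of any matroid $N$ is a tropical Pl\"ucker vector.
\end{lemma}
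\begin{proof}
  In the contraction $N/T$ the rank of a pair is the sum of the ranks of its elements, minus one if they are parallel.
  So, up to a common additive constant, each sum in \eqref{eq:three-term} counts how many of its two pairs are parallel in $N/T$.
  Partition $ijpq$ into parallel classes, with each loop in a class of its own.
  The class sizes are $1111$, $211$, $22$, $31$ or $4$.
  Up to order, the three counts are then $(0,0,0)$, $(0,0,1)$, $(0,0,2)$, $(1,1,1)$ or $(2,2,2)$, respectively.
\end{proof}

Let $\KK$ be an algebraically closed field, and let $\KKt$ be the field of Puiseux series, with the valuation $\val$ given by the lowest exponent.
We say that $\pi$ can be \emph{lifted to an ordinary Pl\"ucker vector} over $\KKt$ if there is a $k{\times}m$-matrix $A$ over that field with $\val\det A_S=\pi(S)$ for every $k$-set $S$ of columns.

\section{Rays of the Dressian}
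\noindent
From now on $M$ is a connected $(d,n)$-matroid with rank function $\rank$.
As in \cite{JS17} we assume $n\geq2$, so that $0<d<n$.
The \emph{series-free lift} $\Lambda M$ arises from the free extension of $M$ by a new element $f$ by adding a further element $s$ in series with $f$.
Thus its bases are the sets $B+f$ and $B+s$, for $B$ a basis of $M$, and the sets $I+fs$, for $I$ independent of size $d-1$ in $M$.
Put differently, they are the $(d+1)$-subsets of the sets $B+fs$.
Hence a set $T$ with at most $d+1$ elements is independent in $\Lambda M$ if and only if $T-fs$ is independent in $M$.
For the corank vector $\rho:=\rho(\Lambda M)$ on $\Delta(d+1,n+2)$ this gives
\begin{equation}\label{eq:rho}
  \rho(S) \ = \ \#(S-fs)-\rank(S-fs) \enspace .
\end{equation}
In particular, $\rho$ is bounded from below by the two linear functions $0$ and
\[
  h(S) \ := \ \#(S-fs)-d \enspace .
\]
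The corresponding cells of the subdivision $\Sigma$ induced by $\rho$ are
\[
  P \ = \ \{S \mid S-fs \text{ is independent in } M\}
  \qquad\text{and}\qquad
  Q \ = \ \{S \mid S-fs \text{ spans } M\} \enspace .
\]
These are the cells which appear in \cite[Lemma~38]{JS17}.
Their intersection consists of the sets $B+f$ and $B+s$, for $B$ a basis of $M$.
As observed there, it has codimension one.
We need this in the following form.

\begin{lemma}\label{lem:wall}
  A linear function $a$ which vanishes on $P\cap Q$ is a multiple of $h$.
\end{lemma}
\begin{proof}
  We have $a_f=a_s=-a(B)$ for every basis $B$ of $M$.
  Since $M$ is connected, any two distinct elements $i,j\in[n]$ lie on a common circuit $C$; see \cite[Chapter~4]{Oxl11}.
  Extend $C-j$ to a basis $B$.
  Then $B-i+j$ is also a basis, so $a_i=a_j$.
  Thus $a(S)$ is an affine function of the number $\#(S-fs)$, and it vanishes when that number is $d$.
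\end{proof}

We come to the main step.

\begin{proposition}\label{prop:rigid}
  Let $w$ be a lifting function which is linear on each cell of $\Sigma$.
  Then $w$ is the sum of a linear function and a multiple of $\rho$.
\end{proposition}
\begin{proof}
  After subtracting a linear function, $w$ vanishes on $P$.
  By Lemma~\ref{lem:wall} it then agrees with $\lambda h$ on $Q$, for some $\lambda\in\RR$.
  Since $\rho=0$ on $P$ and $\rho=h$ on $Q$, we may subtract $\lambda\rho$ and assume that $w$ vanishes on both cells.
  We claim that now $w(S)=0$ for every vertex $S$.

  Let $X=S-fs$.
  Choose a maximal independent subset $I$ of $X$ and extend it to a basis $B$ of $M$, so that $B\cap X=I$.
  The vertex $S$ lies in the face
  \[
    \Phi \ = \ \{T \mid I\subseteq T\subseteq X+B+fs\}
  \]
  of the hypersimplex.
  For $T\in\Phi$ the independent set $T\cap B$ spans $T-fs$, because it contains $I$ and $I$ spans $X$.
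  So \eqref{eq:rho} gives $\rho(T)=\#(T\cap(X-B))$, which is linear.
  By Remark~\ref{rem:face} the face $\Phi$ is a cell, and hence $w$ agrees with a linear function $a$ on $\Phi$.

  Put $\beta=-a(B)$.
  For $i\in(X-B)+fs$ the vertex $B+i$ lies in $\Phi\cap Q$, so $a_i=\beta$.
  For $j\in B-X$ the vertex $B-j+fs$ lies in $\Phi\cap P$, so $a_j=a(B)+a_f+a_s=\beta$.
  This accounts for all elements of $X+B+fs$ outside $I$.
  Therefore $a$ is constant on $\Phi$, and $w(S)=w(B+f)=0$.
\end{proof}

For split matroids the following is \cite[Theorem~41]{JS17}.

\begin{theorem}\label{thm:rays}
  For every connected $(d,n)$-matroid $M$ with $n\geq2$ the corank vector $\rho(\Lambda M)$ spans a ray of $\Dr(d+1,n+2)$.
  This vector lifts to an ordinary Pl\"ucker vector over $\KKt$ precisely when $M$ is realizable over $\KK$.
\end{theorem}
\begin{proof}
  The secondary cone of $\rho$ belongs to the Dressian by Lemma~\ref{lem:corank}.
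  By Proposition~\ref{prop:rigid} it is spanned by $\rho$, modulo linear functions.
  If $\rho$ were linear, it would be a multiple of $h$ by Lemma~\ref{lem:wall}.
  But for a basis $B$ of $M$ and elements $i\in[n]-B$ and $j\in B$, the pair $(\rho,h)$ takes the value $(1,1)$ at $B+i$ and the value $(0,-1)$ at $B-j+fs$.
  So $\rho$ is not linear, and the cone is a ray.

  Suppose that a matrix $A$ lifts $\rho$.
  Since $\rho(B+f)=0$, multiplying from the left by $A_{B+f}^{-1}$ preserves the valuations of the maximal minors.
  Afterwards each entry is $0$, $1$ or, up to sign, a maximal minor, and so it has non-negative valuation.
  The constant terms of the entries form a matrix over $\KK$ whose minor at $S$ is non-zero if and only if $\rho(S)=0$.
  That matrix realizes $\Lambda M$, and its columns indexed by $[n]$ realize $M$.

  Conversely, let $v_1,\dots,v_n\in\KK^d\subset\KK^{d+1}$ realize $M$.
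  For vectors $c_i\in\KK^{d+1}$ to be chosen, put
  \[
    A \ = \ \bigl(\,v_1+tc_1,\ \dots,\ v_n+tc_n,\ c_f,\ c_s\,\bigr) \enspace .
  \]
  Fix a vertex $S$, let $X=S-fs$, and expand $\det A_S$ by multilinearity.
  There is one term for each $J\subseteq X$.
  It is $t^{\#(X-J)}$ times the determinant with the columns $v_i$ for $i\in J$ and $c_i$ for $i\in S-J$.
  This vanishes if $\#J>\rank(X)$, so $\det A_S$ is divisible by $t^{\rho(S)}$ in $\KK[t]$.
  The coefficient of $t^{\rho(S)}$ is a polynomial $p_S$ in the entries of the $c_i$, and it is not the zero polynomial.
  Indeed, take a maximal independent subset $I$ of $X$, set $c_i=0$ for $i\in I$, and let the $c_i$ with $i\in S-I$ complete $\{v_i \mid i\in I\}$ to a basis of $\KK^{d+1}$.
  Then $J=I$ gives the only non-zero term with $\#J=\rank(X)$.
  As $\KK$ is infinite, some choice of the $c_i$ makes all of the finitely many $p_S$ non-zero.
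  For this choice $A$ lifts $\rho$.
\end{proof}

\begin{example}
  Let $M$ be the connected $(3,6)$-matroid obtained from $U_{3,4}$ by doubling two elements, with parallel pairs $34$ and $56$.
  It is not split \cite[Example~18]{JS17}, but by Theorem~\ref{thm:rays} it still yields a ray of $\Dr(4,8)$.
  The vertex $S=3456$ lies neither in $P$ nor in $Q$.
  With $I=35$ and $B=135$ the face $\Phi$ is a copy of $\Delta(2,5)$, and the proof of Proposition~\ref{prop:rigid} amounts to the relation
  \[
    w(3456) \ = \ w(1345)+w(1356)+w(35fs)-w(135f)-w(135s) \enspace .
  \]
  All five vertices on the right belong to $P$ or $Q$.
\end{example}

\section{Concluding remarks}
\noindent
Unlike the split condition, connectivity cannot simply be omitted.
For $M=U_{1,2}\oplus U_{1,2}$ formula \eqref{eq:rho} gives the sum of $\max(0,x_1+x_2-1)$ and $\max(0,x_3+x_4-1)$.
The hyperplanes $x_1+x_2=1$ and $x_3+x_4=1$ cut $\Delta(3,6)$ into four polytopes without creating new vertices.
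Every positive combination of the two summands induces this subdivision, so its secondary cone is not a ray.

\smallskip

Theorem~\ref{thm:rays} may be compared with Nguyen's result that the rank function of a connected matroid is extremal among submodular functions \cite[Theorem~2.1.5]{Ngu78}.
That result concerns the rank function on the whole cube, as does the description of the corank subdivision by cyclic flats in the work of Fink and Moci \cite{FM19}.
In contrast, \eqref{eq:rho} only involves subsets of $[n]$ of size $d-1$, $d$ or $d+1$.
Our face $\Phi$ comes from the Boolean interval between $B\cap X$ and $B+X$, on which the rank function is affine.
Intervals around a basis with this property are familiar from Crapo's treatment of the Tutte polynomial \cite{Cra69}.

\begin{thebibliography}{DRS10}

\bibitem[CJK24]{CJK24}
L.~Casabella, M.~Joswig and L.~Kastner,
\emph{Subdivisions of hypersimplices: with a view toward finite metric spaces},
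arXiv:2402.17665 (2024).

\bibitem[Cra69]{Cra69}
H.~H.~Crapo,
\emph{The Tutte polynomial},
Aequationes Math. \textbf{3} (1969), 211--229.

\bibitem[DRS10]{DRS10}
J.~A.~De~Loera, J.~Rambau and F.~Santos,
\emph{Triangulations},
Springer, 2010.

\bibitem[FM19]{FM19}
A.~Fink and L.~Moci,
\emph{Polyhedra and parameter spaces for matroids over valuation rings},
Adv. Math. \textbf{343} (2019), 448--494; arXiv:1707.01026.

\bibitem[HJS14]{HJS14}
S.~Herrmann, M.~Joswig and D.~Speyer,
\emph{Dressians, tropical Grassmannians, and their rays},
Forum Math. \textbf{26} (2014), 1853--1881; arXiv:1112.1278.

\bibitem[JS17]{JS17}
M.~Joswig and B.~Schr\"oter,
\emph{Matroids from hypersimplex splits},
J. Combin. Theory Ser. A \textbf{151} (2017), 254--284; arXiv:1607.06291.

\bibitem[Ngu78]{Ngu78}
H.~Q.~Nguyen,
\emph{Semimodular functions and combinatorial geometries},
Trans. Amer. Math. Soc. \textbf{238} (1978), 355--383.

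\bibitem[Oxl11]{Oxl11}
J.~Oxley,
\emph{Matroid theory},
second edition, Oxford University Press, 2011.

\bibitem[Sch19]{Sch19}
B.~Schr\"oter,
\emph{Multi-splits and tropical linear spaces from nested matroids},
Discrete Comput. Geom. \textbf{61} (2019), 661--685; arXiv:1707.02814.

\bibitem[Spe05]{Spe05}
D.~Speyer,
\emph{Tropical geometry},
PhD thesis, University of California, Berkeley, 2005.

\bibitem[Spe08]{Spe08}
D.~Speyer,
\emph{Tropical linear spaces},
SIAM J. Discrete Math. \textbf{22} (2008), 1527--1558; arXiv:math/0410455.

\end{thebibliography}

\end{document}
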